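\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=0.9in]{geometry}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Essential enhancements in the frog model:\\ strict monotonicity under coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

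\begin{abstract}
We prove that the critical parameter of the frog model with death, when smaller than one, strictly decreases if a quasi-transitive graph is replaced by a non-trivial cover. This holds for every initial distribution with finite mean, and it follows from a comparison of survival probabilities which requires no symmetry. In particular $p_c(\Z^n)<p_c(\Z^d)$ whenever $d\ge 2$ is a proper divisor of $n$, and on the body-centred lattices $p_c$ is strictly decreasing in the dimension. This answers, in these cases, a question of Alves, Machado and Popov (2002). The proof rests on a differential inequality which controls the effect of longer lifetimes, whose range is unbounded, by that of a local enhancement.
\end{abstract}

\section{Introduction}\label{sec:intro}

The frog model is a system of random walks in which moving particles set resting ones in motion. It goes back to \cite{TW}, and the version with mortal particles was introduced in \cite{AMP}. It describes the spread of an infection or of a rumour, and it is Abelian: the set of visited vertices does not depend on the order in which the particles are moved. Informally, the model is the following. Let $G$ be an infinite, connected, locally finite graph with a root, and let $\eta$ be a random variable with values in $\{0,1,2,\dots\}$ which is not identically zero. Initially the vertices carry independent numbers of frogs, each distributed as $\eta$. The frogs at the root are awake and all the others are asleep. At each time step every awake frog dies with probability $1-p$, and otherwise makes one step of a simple random walk. A sleeping frog wakes up when its vertex is visited.

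We say that the process \emph{survives} if there is an awake frog at all times, and we write $\theta_G(p)$ for the probability of this event. The \emph{critical parameter} is
\begin{equation}\label{eq:pc}
p_c(G):=\inf\{p\in[0,1]\,:\,\theta_G(p)>0\}.
\end{equation}
It depends on the law of $\eta$, which is fixed throughout, but not on the root. It was proved in \cite{AMP} that $p_c<1$ on $\Z^d$ for $d\ge2$ and on regular trees of degree at least three, and that on both families $p_c$ tends to $1/(1+\mathbb E\eta)$ as the degree diverges. The authors asked whether $p_c(\Z^d)$ decreases with $d$, whether it does so strictly, and more generally whether $p_c$ is a monotone function of the graph. It was shown in \cite{FMS} that enlarging a graph can move $p_c$ in either direction, so the comparison between a graph and its subgraphs, which is trivial for percolation, is not available. Bounds on trees were obtained in \cite{LMP,GP}. For frogs with a fixed lifespan, the existence and sharpness of the phase transition were studied in \cite{ADHS}, and the regularity of the critical curve on a given graph in \cite{MK}.

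Besides inclusion, there is a second natural order on graphs, given by covering maps. For percolation, Benjamini and Schramm \cite{BS} showed that passing to a cover cannot increase the critical probability and asked whether it strictly decreases it. This was proved by Martineau and Severo \cite{MS}; see also \cite{LXZ}. For frogs, a non-strict comparison of this type, between $d$-ary and $kd$-ary trees, appears in \cite{BFJJT}. Our first main theorem settles the question of strict monotonicity under coverings for the frog model.

We allow loops and multiple edges. Thus a graph is given by symmetric multiplicities $n(x,y)$, the degree of $x$ is $d_x=\sum_y n(x,y)$, and simple random walk has kernel $P_G(x,y)=n(x,y)/d_x$. We call a map $\pi:V(G)\to V(H)$ a \emph{fibration} if it sends the walk on $G$ to the walk on $H$, namely if
\begin{equation}\label{eq:fibration}
\sum_{\tilde y\in\pi^{-1}(y)}P_G(\tilde x,\tilde y)=P_H(\pi(\tilde x),y)\qquad\text{for all }\tilde x\in V(G),\ y\in V(H).
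\end{equation}
Every covering map is a fibration.

\begin{theorem}\label{thm:main}
Suppose that $\mathbb E\eta<\infty$. Let $G$ and $H$ be infinite, connected, locally finite, quasi-transitive graphs, and let $\pi:V(G)\to V(H)$ be a fibration which is not injective. Then $p_c(G)\le p_c(H)$, and the inequality is strict unless $p_c(G)=p_c(H)=1$.
\end{theorem}

We record the consequences for the standard lattices. Let $\mathbb B_d$ be the \emph{body-centred lattice}: its vertices are the points of $\Z^d$ whose coordinates all have the same parity, and its edges are given by the vectors in $\{-1,1\}^d$. Note that $\mathbb B_2$ is isomorphic to $\Z^2$.

\begin{corollary}\label{cor:lattices}
Suppose that $\mathbb E\eta<\infty$, and let $d\ge2$.
\begin{enumerate}[(i)]
\item If $d$ is a proper divisor of $n$, then $p_c(\Z^n)<p_c(\Z^d)$.
\item $p_c(\mathbb B_{d+1})<p_c(\mathbb B_d)$.
\item $\displaystyle\frac1{d+1}\,\frac{p_c(\Z^{d+1})}{1-p_c(\Z^{d+1})}<\frac1d\,\frac{p_c(\Z^{d})}{1-p_c(\Z^{d})}$.
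\item Among infinite connected simple transitive graphs of a given degree $\Delta\ge3$, the regular tree is the unique minimiser of $p_c$.
\end{enumerate}
\end{corollary}

Item (iii) has a simple meaning in continuous time. If frogs cross each edge of $\Z^d$ at rate one and die at rate $r$, then $p/(1-p)=2d/r$, so (iii) says that the critical death rate is strictly increasing in $d$. We stress that the corollary does not give the inequality $p_c(\Z^{d+1})<p_c(\Z^d)$ for consecutive dimensions; see Open Problem~1 below.

\subsection{Uniform strict monotonicity}

Theorem \ref{thm:main} will be deduced from our second theorem, which compares the survival probabilities themselves and makes no assumption of symmetry. Some quantitative form of non-injectivity is then needed. We say that a fibration is \emph{$L$-nontrivial} if every ball of radius $L$ in $G$ contains two distinct vertices with the same image. From now on the root of $H$ is the image of the root of $G$.

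\begin{theorem}\label{thm:uniform}
Suppose that $\mathbb E\eta<\infty$, and fix integers $\Delta\ge2$, $L\ge1$ and a number $\eps\in(0,1/3)$. There exists $\delta\in(0,\eps]$, depending only on $\Delta$, $L$, $\eps$ and the law of $\eta$, with the following property. If $G$ and $H$ are infinite connected graphs with degrees at most $\Delta$, and there is an $L$-nontrivial fibration from $G$ to $H$, then
\begin{equation}\label{eq:uniform}
\theta_H(p)\le\theta_G(p-\delta)\qquad\text{for every }p\in[2\eps,1-\eps].
\end{equation}
\end{theorem}

The constant $\delta$ is explicit, and it is the same for all graphs with the given values of $\Delta$ and $L$.

\subsection{Proof method: enhancements with unbounded range}

The overall scheme is the one that Martineau and Severo \cite{MS} used for percolation. It combines the lifting argument of \cite{BS} with the essential enhancements of Aizenman and Grimmett \cite{AG}. In the frog model the connections made from a vertex are dependent and have unbounded range, and a single vertex can be responsible for arbitrarily many pivotal steps. The comparison of partial derivatives therefore does not follow from a local modification alone. The proof has three steps.

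In the \emph{first step} we define an enhanced frog model on $H$, with an additional parameter $s$. A frog which dies right after completing a prescribed tour of its neighbourhood is, with small probability, given a second life. On $G$ a suitable lift of the tour visits two vertices of the same fibre, and so it wakes up frogs that have no counterpart on $H$. These frogs supply the second life. Hence the ordinary model on $G$ dominates the enhanced model on $H$.

In the \emph{second step} we prove that, up to a boundary term, a finite-volume version $f(p,s)$ of the enhanced survival probability satisfies
\begin{equation}\label{eq:introineq}
\frac{\partial f}{\partial p}\le\Lambda\,\frac{\partial f}{\partial s},
\end{equation}
with $\Lambda$ independent of the volume. Russo's formula \cite{Russo} expresses the left-hand side through the deaths whose cancellation would lead to success. We trade each such death for an additional frog at the vertex where it occurs. This exchange is due to Taggi \cite{Taggi} in the setting of activated random walks, where at most one deactivation per vertex can be essential. Here the number of essential deaths at a vertex $x$ is unbounded, and we use the following dichotomy instead. Either the dying frog is not needed in order to reach $x$, and it can be erased at a cost which is summable by reversibility, or it is needed, and then it is unique. Once the problem is reduced to one additional frog, a local modification does apply.

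In the \emph{third step} we integrate \eqref{eq:introineq} along a line in the $(p,s)$-plane.

Two natural questions are left open. The first is the remaining part of the question of \cite{AMP}. Lifting does not apply to it, because the $2d+2$ neighbours of a vertex cannot be shared equally among $2d$ images when $d\ge2$.

\noindent\textit{\textbf{Open Problem 1.} Show that $p_c(\Z^{d+1})<p_c(\Z^d)$ for every $d\ge2$.}

The finiteness of $\mathbb E\eta$ is used in the second step, and we do not know how far it can be relaxed.

\noindent\textit{\textbf{Open Problem 2.} Does Corollary \ref{cor:lattices}(i) hold for every $\eta$ such that $p_c(\Z^d)>0$?}

\noindent\textit{Organisation of the paper.} Section \ref{sec:def} describes the model as a dependent directed percolation and defines the enhancement. In Section \ref{sec:lift} we lift the enhanced model to the cover. Section \ref{sec:russo} contains the formulas for the partial derivatives, and Section \ref{sec:ineq} the proof of \eqref{eq:introineq}. The results stated above are proved in Section \ref{sec:proofs}.

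\section*{Notation}

We write $B(x,r)$ for the closed ball in the graph distance, $\mu=\mathbb E\eta$, and $\varphi(t)=\mathbb E\,t^\eta$. In Sections \ref{sec:def}--\ref{sec:ineq} we work under the assumptions of Theorem \ref{thm:uniform}, and $p\in[\eps,1-\eps]$. The vertex set of $H$ is $V$ and its root is $o$. We use the constants
\begin{equation}\label{eq:constants}
\ell=4L\Delta^L,\qquad M=\Delta^{2L+1},\qquad\alpha=\min\{\varphi(\eps),\varphi'(\eps)\},\qquad\beta=\alpha\eps\Big(\frac{\eps}{2\Delta}\Big)^{\ell},\qquad s_0=\frac{\beta^2}2.
\end{equation}
Note that $0<\beta\le\alpha\le1$ and that a ball of radius $2L$ has at most $M$ vertices. The main objects defined below are listed here.

\begin{center}
\begin{tabular}{ll}
$Q_z$ & law of the trajectory of a frog started at $z$\\
$\omega=(\omega_z)_{z\in V}$ & configuration; $\omega_z$ is the family of trajectories started at $z$\\
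$\omega^U$ & the configuration $\omega$ with the families in $U$ removed\\
$F^p_z$, $F_z^{p,s}$ & law of a family in the ordinary and in the enhanced model\\
$\cN$, $\tau_c$, $B_c$ & set of centres, tour at the centre $c$, ball $B(c,2L)$\\
$C(\omega)$ & set of vertices which can be reached from the root\\
$D(\omega)$ & set of vertices from which a marked vertex can be reached\\
$h(x,D)$ & probability that a frog from $x$ visits $D$ or makes a marked step\\
$\Ess(U)$ & event that the set $U$ is essential
\end{tabular}
\end{center}

\section{Definitions and graphical representation}\label{sec:def}

\subsection{Trajectories and families}

The definitions in this subsection apply to both $G$ and $H$, and $P$ denotes the corresponding kernel. A \emph{trajectory} from $z$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=z$ and $P(\gamma_i,\gamma_{i+1})>0$ for all $i<n$. Its length is $|\gamma|=n$, its endpoint is $e(\gamma)=\gamma_n$, and it is \emph{trivial} if $n=0$. Concatenation is denoted by juxtaposition. The trajectory of a frog woken at $z$ has law
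\[
Q_z(\gamma)=(1-p)\,p^{n}\prod_{i=0}^{n-1}P(\gamma_i,\gamma_{i+1}).
\]
Conditionally on beginning with a given trajectory which ends at $x$, the remaining part has law $Q_x$.

A \emph{family} at $z$ is a finite multiset of non-trivial trajectories from $z$. We let $F_z^p$ be the law of the family obtained by sampling $\eta$ independent trajectories from $Q_z$ and discarding the trivial ones. For non-trivial $\gamma$ we then have
\begin{equation}\label{eq:single}
F_z^p(\emptyset)=\varphi(1-p)\ge\alpha,\qquad F_z^p(\{\gamma\})=\varphi'(1-p)\,Q_z(\gamma)\ge\alpha\,Q_z(\gamma).
\end{equation}
In particular,
\begin{equation}\label{eq:beta}
F_z^p(\{\gamma\})\ge\beta\qquad\text{if }1\le|\gamma|\le\ell.
\end{equation}

A \emph{configuration} $\omega$ assigns a family $\omega_z$ to each vertex $z$. We draw an arrow from $z$ to $y$ if $y$ lies on a trajectory of $\omega_z$. Let $C(\omega)$ be the set of vertices which can be reached from the root along arrows, the root included, and let $T(\omega)$ be the total length of the trajectories in the families $\omega_z$ with $z\in C(\omega)$. Then
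\begin{equation}\label{eq:CT}
|C(\omega)|\le T(\omega)+1,\qquad C(\omega)\subset B(\text{root},T(\omega)),
\end{equation}
and $T(\omega)=\infty$ if and only if $C(\omega)$ is infinite. If the families are independent with laws $F_z^p$, then $C(\omega)$ is the set of vertices visited in the frog model, and the survival probability is the probability that $C(\omega)$ is infinite.

\subsection{The enhanced model}

From here on, unless stated otherwise, we work on $H$. Fix a maximal set $\cN\subset V$ whose elements are at mutual distance larger than $2L$, and call its elements \emph{centres}. The balls $B(c,L)$, $c\in\cN$, are disjoint, and the balls $B_c:=B(c,2L)$ cover $V$.

For a centre $c$, list all the trajectories of length $L$ from $c$. The \emph{tour} $\tau_c$ runs along each of them, first forwards and then backwards, and then goes through the whole list a second time. It starts and ends at $c$, it satisfies $1\le|\tau_c|\le\ell$, and it visits exactly the vertices of $B(c,L)$.

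For $s\in[0,s_0]$ we set $F_z^{p,s}:=F_z^p$ if $z\notin\cN$, and
\begin{equation}\label{eq:enhanced}
F_c^{p,s}:=F_c^p+s\Big(\sum_\gamma Q_c(\gamma)\,\delta_{\{\tau_c\gamma\}}-\delta_{\{\tau_c\}}\Big)\qquad\text{if }c\in\cN,
\end{equation}
where $\delta_{\cdot}$ denotes a point mass. By \eqref{eq:beta} we have $s\le\frac12F_c^p(\{\tau_c\})$, so this is a probability measure. In the \emph{enhanced model} the families are independent with laws $F_z^{p,s}$. We write $\theta_H(p,s)$ for the probability that $C(\omega)$ is infinite in this model, so that $\theta_H(p,0)=\theta_H(p)$.

\subsection{Marks and finite volume}

To approximate survival we use a ghost field, as in \cite{AB}, which we place on the steps. Fix $g\in(0,1/2]$ and \emph{mark} every step of every trajectory independently with probability $g$. Except in Section \ref{sec:lift}, trajectories now carry their marks, and we keep the symbols $Q_z$ and $F_z^{p,s}$ for the marked laws. A vertex is \emph{marked} if its family contains a marked step, and
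\[
\cA:=\{\omega\,:\,C(\omega)\text{ contains a marked vertex}\}.
\]
Fix also an integer $R>4L$ and put $K=B(o,R)$. Let $\cP$ be the law under which the families at the vertices $z\in K$ are independent with laws $F_z^{p,s}$ and all other families are empty. Let $\cE$ be the corresponding expectation, and define
\[
f(p,s)=f_{R,g}(p,s):=\cP(\cA).
\]

\begin{lemma}\label{lem:limit}
We have $\lim_{g\to0}\lim_{R\to\infty}f_{R,g}(p,s)=\theta_H(p,s)$.
\end{lemma}

\begin{proof}
Given the trajectories without their marks, $\cA$ fails with probability $(1-g)^T$. In the natural coupling, the value of $T$ in the volume $K$ increases to its value in the enhanced model on $V$ as $R\to\infty$. Finally, $1-(1-g)^T$ tends to $\one\{T=\infty\}$ as $g\to0$.
\end{proof}

\begin{lemma}\label{lem:energy}
For every vertex $z$ and every non-trivial marked trajectory $\gamma$ from $z$,
\[
F_z^{p,s}(\emptyset)\ge\alpha,\qquad F_z^{p,s}(\{\gamma\})\ge\frac\alpha2\,Q_z(\gamma).
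\]
In particular $F_z^{p,s}(\{\gamma\})\ge\beta/2$ if $\gamma$ has no marked step and $1\le|\gamma|\le\ell$.
\end{lemma}

\begin{proof}
Before marking, \eqref{eq:enhanced} takes mass only from the family $\{\tau_c\}$, and it takes at most half of that mass. The first two bounds then follow from \eqref{eq:single}. For the last one, note that $Q_z(\gamma)\ge\eps\,(\eps/(2\Delta))^{|\gamma|}$ when $\gamma$ has no marked step.
\end{proof}

\section{Lifting the enhanced model}\label{sec:lift}

The goal of this section is to show that the ordinary model on $G$ dominates the enhanced model on $H$. Marks play no role here. Let $\pi$ be an $L$-nontrivial fibration. By \eqref{eq:fibration}, $\pi$ maps trajectories to trajectories, and every trajectory from $\pi(\tilde x)$ has at least one lift from $\tilde x$. Moreover, the image of $Q_{\tilde x}$ is $Q_{\pi(\tilde x)}$, and hence the image of $F^p_{\tilde x}$ is $F^p_{\pi(\tilde x)}$.

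\begin{lemma}\label{lem:tour}
Let $c\in\cN$ and $\tilde c\in\pi^{-1}(c)$. The tour $\tau_c$ has a lift from $\tilde c$ which visits two distinct vertices with the same image.
\end{lemma}

\begin{proof}
Choose distinct vertices $y_1,y_2$ with the same image in the ball of radius $L$ around $\tilde c$. For $i=1,2$, let $\tilde\gamma_i$ be a trajectory of length exactly $L$ from $\tilde c$ which visits $y_i$. Its image belongs to the list used to define $\tau_c$. Lift each forward run of the tour to a trajectory from $\tilde c$, and lift the following backward run to the reversal of that trajectory. In the $i$-th passage through the list, choose $\tilde\gamma_i$ as the lift of $\pi(\tilde\gamma_i)$.
\end{proof}

\begin{proposition}\label{prop:lift}
For all $p\in[\eps,1-\eps]$ and $s\in[0,s_0]$ we have $\theta_H(p,s)\le\theta_G(p)$.
\end{proposition}

\begin{proof}
Let $\tilde\omega$ be a configuration of the ordinary model on $G$. We construct the families of the enhanced model on $H$ one at a time, while exploring the cluster of $o$. When a vertex $x\in V$ is discovered it receives, once and for all, a \emph{representative} $\tilde x\in\pi^{-1}(x)\cap C(\tilde\omega)$. At the start only $o$ is discovered, and its representative is the root of $G$. The discovered vertices are processed in order of discovery, and all choices are made according to fixed rules.

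To process a vertex $x$, we reveal $\tilde\omega_{\tilde x}$. Every undiscovered vertex on a trajectory of $\pi(\tilde\omega_{\tilde x})$ becomes discovered, and receives a representative lying on a trajectory of $\tilde\omega_{\tilde x}$. If $x\notin\cN$, we set $\omega_x=\pi(\tilde\omega_{\tilde x})$.

Suppose now that $x=c$ is a centre. Let $\tilde\tau$ be the lift of $\tau_c$ from $\tilde c$ given by Lemma \ref{lem:tour}, let $y_1\ne y_2$ be two vertices on it with the same image, and call this image $y$. Since $y\in B(c,L)$, we can fix a trajectory $\zeta$ from $y$ to $c$ with $1\le|\zeta|\le L+1$. If $\tilde\omega_{\tilde c}\ne\{\tilde\tau\}$, we again set $\omega_c=\pi(\tilde\omega_{\tilde c})$. If $\tilde\omega_{\tilde c}=\{\tilde\tau\}$, then $y$ has a representative at this point. We let $y^*$ be one of $y_1,y_2$ which differs from that representative, we call it a \emph{spare} vertex, and we reveal $\tilde\omega_{y^*}$. Note that $y^*\in C(\tilde\omega)$.

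No family is revealed twice. Indeed, distinct vertices of $H$ have distinct representatives. A spare vertex is never a representative, because its image already has a different one. Finally, spare vertices belonging to different centres lie above disjoint balls $B(c,L)$. Thus each revealed family has law $F^p_{\cdot}$, independently of the past.

Let $S$ be the event that $\tilde\omega_{\tilde c}=\{\tilde\tau\}$ and that $\tilde\omega_{y^*}$ consists of a single trajectory whose image has the form $\zeta\gamma$, where $\gamma$ may be trivial. By \eqref{eq:beta}, applied to $\tilde\tau$ and to one lift of $\zeta$, the conditional probability $q$ of $S$ given the exploration before $c$ is processed is at least $\beta^2\ge s$. Since $\zeta$ is non-trivial, \eqref{eq:single} shows that $\gamma$ has law $Q_c$ conditionally on $S$. If $S$ occurs, we toss an independent coin with success probability $s/q$. In case of success we set $\omega_c=\{\tau_c\gamma\}$, and the undiscovered vertices of $\gamma$ become discovered, with representatives on the trajectory of $\tilde\omega_{y^*}$. In all remaining cases we set $\omega_c=\{\tau_c\}$.

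The success event has conditional probability exactly $s$, and it is contained in $\{\pi(\tilde\omega_{\tilde c})=\{\tau_c\}\}$. Hence $\omega_c$ has conditional law \eqref{eq:enhanced}. It follows that the set of discovered vertices is distributed as the cluster of $o$ in the enhanced model. Their representatives are distinct elements of $C(\tilde\omega)$, and the claim follows.
\end{proof}

\section{Partial derivatives}\label{sec:russo}

In this section we introduce essential sets and compute the partial derivatives of $f$. For $U\subset V$, let $\omega^U$ be obtained from $\omega$ by replacing the families at the vertices of $U$ with empty ones, and write $\omega^z$ for $\omega^{\{z\}}$. Let $D(\omega)$ be the set of vertices from which a marked vertex can be reached along arrows, the marked vertices included. Then $\cA=\{o\in D(\omega)\}$, and $D(\omega^U)\cap U=\emptyset$.

\begin{definition}
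Let $D\subset V$. A trajectory is \emph{successful for $D$} if it visits $D$ or contains a marked step. We write $h(x,D)$ for the $Q_x$-probability of being successful for $D$.
\end{definition}

\begin{definition}
A set $U\subset V$ is \emph{essential} if $C(\omega^U)\cap U\ne\emptyset$ and $\omega^U\notin\cA$. We denote this event by $\Ess(U)$, or by $\Ess(z)$ when $U=\{z\}$.
\end{definition}

Both $\Ess(U)$ and $D(\omega^U)$ are independent of the families in $U$. The next observation will be used several times.

\begin{lemma}\label{lem:lastexit}
If no family $\omega_z$ with $z\in U$ contains a trajectory which is successful for $D(\omega^U)$, then $D(\omega)=D(\omega^U)$.
\end{lemma}

\begin{proof}
Clearly $D(\omega^U)\subset D(\omega)$. Consider a finite path of arrows of $\omega$ which ends at a marked vertex. Suppose that it meets $U$, and let $z$ be its last vertex in $U$. Then either $z$ is the marked endpoint, or the vertex following $z$ belongs to $D(\omega^U)$. In both cases $\omega_z$ contains a trajectory which is successful for $D(\omega^U)$, contrary to the assumption. So the path avoids $U$, and its starting point belongs to $D(\omega^U)$.
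\end{proof}

For $z\notin D$, let $u_z(D)$ be the $F_z^{p,s}$-probability that the family contains a trajectory which is successful for $D$. Replacing $\tau_c$ by $\tau_c\gamma$ matters exactly when $\tau_c$ is not successful and $\gamma$ is. Therefore
\begin{equation}\label{eq:u}
u_z(D)=1-\varphi\big(1-h(z,D)\big)+s\,\chi_z(D)\,h(z,D),
\end{equation}
where $\chi_z=0$ if $z\notin\cN$, and $\chi_c(D)=(1-g)^{|\tau_c|}\one\{B(c,L)\cap D=\emptyset\}$ if $c\in\cN$. Since $\varphi'\le\mu$ on $[0,1]$,
\begin{equation}\label{eq:ubound}
u_z(D)\le(\mu+1)\,h(z,D),\qquad\frac{\partial}{\partial p}u_z(D)\le(\mu+1)\,\frac{\partial}{\partial p}h(z,D).
\end{equation}

\begin{theorem}\label{thm:russo}
The function $f$ is continuously differentiable on $[\eps,1-\eps]\times[0,s_0]$, and
\begin{align}
\frac{\partial f}{\partial s}&=\sum_{c\in\cN\cap K}\cE\Big[\one_{\Ess(c)}\,\chi_c(D(\omega^c))\,h(c,D(\omega^c))\Big],\label{eq:ds}\\
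\frac{\partial f}{\partial p}&\le\frac{\mu+1}{\eps^2}\sum_{z\in K}\sum_\gamma Q_z(\gamma)\,\cE\Big[\one_{\Ess(z)}\,\one\{\gamma\text{ is not successful for }D(\omega^z)\}\,h(e(\gamma),D(\omega^z))\Big].\label{eq:dp}
\end{align}
The inner sum in \eqref{eq:dp} runs over all marked trajectories from $z$, including the trivial one.
\end{theorem}

\begin{proof}
The map $p\mapsto Q_z$ is continuously differentiable with values in the space of summable functions, because the length of a trajectory is geometric. The same holds for $(p,s)\mapsto F_z^{p,s}$, because $\mu<\infty$. As $f$ is a bounded multilinear function of the finitely many laws $F_z^{p,s}$, $z\in K$, it is continuously differentiable and the product rule applies.

Fix $z\in K$. If $z\notin C(\omega^z)$, then $C(\omega)=C(\omega^z)$, and $\omega\in\cA$ if and only if $\omega^z\in\cA$. On $\Ess(z)$, Lemma \ref{lem:lastexit} shows that $\omega\in\cA$ if and only if $\omega_z$ contains a trajectory which is successful for $D(\omega^z)$. Hence
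\[
\cP(\cA\mid\omega^z)=\one\{\omega^z\in\cA\}+\one_{\Ess(z)}\,u_z(D(\omega^z)).
\]
Writing $\partial$ for either partial derivative, we obtain
\begin{equation}\label{eq:russo}
\partial f=\sum_{z\in K}\cE\big[\one_{\Ess(z)}\,(\partial u_z)(D(\omega^z))\big].
\end{equation}
Together with \eqref{eq:u}, this gives \eqref{eq:ds}.

For \eqref{eq:dp}, let $z\notin D$ and run an immortal random walk from $z$, with marked steps. Let $\sigma\ge1$ be the first time at which it is in $D$ or has just made a marked step. Then $h(z,D)=\mathbb E[p^\sigma]$. By the Markov property,
\[
\sum_{\gamma\text{ not successful for }D}Q_z(\gamma)\,h(e(\gamma),D)=\sum_{n\ge0}(1-p)p^n\,\mathbb E\big[\one\{\sigma>n\}\,p^{\sigma-n}\big]=(1-p)\,\mathbb E[\sigma p^\sigma].
\]
The right-hand side equals $p(1-p)\,\frac{\partial}{\partial p}h(z,D)$, and $p(1-p)\ge\eps^2$. Now \eqref{eq:dp} follows from \eqref{eq:ubound} and \eqref{eq:russo}.
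\end{proof}

\section{The key differential inequality}\label{sec:ineq}

We now prove a precise form of \eqref{eq:introineq}. We pass from one partial derivative to the other through two intermediate quantities,
\begin{align*}
J(x)&:=\cE\big[\one\{x\in C(\omega),\ \omega\notin\cA\}\,h(x,D(\omega))\big],&&x\in V,\\
W(c)&:=\cE\big[\one_{\Ess(B_c)}\,h(c,D(\omega^{B_c}))\big],&&c\in\cN.
\end{align*}
In words, $J(x)$ is the probability that $\cA$ fails, but occurs once an independent frog is added at $x$. The first subsection bounds $\partial f/\partial p$ in terms of $J$. The second compares $J$ with $W$, and $W$ with $\partial f/\partial s$. The third combines these estimates.

\subsection{From an essential death to an additional frog}

Say that $z$ is a \emph{sole supplier} of $x$ in $\omega$ if $z\in C(\omega)$, the vertex $x$ lies on a trajectory of $\omega_z$, and $x\notin C(\omega^z)$.

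\begin{lemma}\label{lem:sole}
In any configuration, each vertex has at most one sole supplier.
\end{lemma}

\begin{proof}
Suppose that $z\ne z'$ are both sole suppliers of $x$. Take a shortest path of arrows from $o$ to the set $\{z,z'\}$, and suppose without loss of generality that it ends at $z$. It does not pass through $z'$, so $z\in C(\omega^{z'})$. Since $x$ lies on a trajectory of $\omega_z$, we get $x\in C(\omega^{z'})$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:dpJ}
With $C_1=(\mu+1)(\Delta+2)/(\alpha\eps^2)$, we have
\[
\frac{\partial f}{\partial p}\le C_1\sum_{x\in V}J(x).
\]
\end{proposition}

\begin{proof}
Fix $x\in V$ and consider the terms of the double sum in \eqref{eq:dp} with $e(\gamma)=x$. We split each expectation according to whether $x\in C(\omega^z)$ or not. Call the two resulting sums $\Sigma_1(x)$ and $\Sigma_2(x)$.

\emph{The frog is not needed to reach $x$.} The family $\omega_z$ is independent of $\omega^z$, and it is empty with probability at least $\alpha$, in which case $\omega=\omega^z$. Therefore
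\[
\cE\big[\one\{x\in C(\omega^z),\ \omega^z\notin\cA\}\,h(x,D(\omega^z))\big]\le\frac{J(x)}\alpha.
\]
By reversibility, $P_H^n(z,x)=d_x\,P_H^n(x,z)/d_z\le\Delta\,P_H^n(x,z)$, and so
\[
\sum_{z\in V}\ \sum_{\gamma:\,e(\gamma)=x}Q_z(\gamma)=\sum_{n\ge0}(1-p)p^n\sum_{z\in V}P_H^n(z,x)\le\Delta.
\]
Hence $\Sigma_1(x)\le\Delta J(x)/\alpha$.

\emph{The frog is needed to reach $x$.} Suppose that $\Ess(z)$ occurs, that $\gamma$ is not successful for $D(\omega^z)$, and that $x\notin C(\omega^z)$. Then $x\ne z$, so $\gamma$ is non-trivial. These three conditions depend only on $\omega^z$. Suppose in addition that $\omega_z=\{\gamma\}$, an independent event which has probability at least $\alpha Q_z(\gamma)/2$ by Lemma \ref{lem:energy}. Then Lemma \ref{lem:lastexit} gives $D(\omega)=D(\omega^z)$, and in particular $\omega\notin\cA$. Moreover $x\in C(\omega)$, and $z$ is a sole supplier of $x$. Thus
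\[
\Sigma_2(x)\le\frac2\alpha\sum_{z\in K}\sum_{\gamma:\,e(\gamma)=x}\cE\Big[\one\{\omega_z=\{\gamma\},\ z\text{ is a sole supplier of }x,\ x\in C(\omega),\ \omega\notin\cA\}\,h(x,D(\omega))\Big].
\]
By Lemma \ref{lem:sole}, in each configuration at most one pair $(z,\gamma)$ contributes. Hence $\Sigma_2(x)\le2J(x)/\alpha$.

Summing over $x$ and using \eqref{eq:dp} completes the proof.
\end{proof}

\subsection{Comparison lemmas}

The first lemma moves the additional frog to a centre and empties the ball around it.

\begin{lemma}\label{lem:JW}
Let $C_2=(\mu+2)M(\Delta/\eps)^{2L}$. For every $c\in\cN$ and $x\in B_c$, we have $J(x)\le C_2\,W(c)$.
\end{lemma}

\begin{proof}
Write $B=B_c$ and $D=D(\omega^B)$. Let $\gamma$ have law $Q_x$ and be independent of $\omega$. Then $J(x)$ is the probability that $x\in C(\omega)$, $\omega\notin\cA$, and $\gamma$ is successful for $D(\omega)$.

On this event $B$ is essential. Indeed $\omega^B\notin\cA$, and the first vertex of $B$ on a path of arrows from $o$ to $x$ belongs to $C(\omega^B)$. Furthermore, by Lemma \ref{lem:lastexit}, either some family in $B$ contains a trajectory which is successful for $D$, or $D(\omega)=D$ and $\gamma$ is itself successful for $D$. Conditioning on $\omega^B$ and using \eqref{eq:ubound}, we find
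\[
J(x)\le\cE\Big[\one_{\Ess(B)}\Big(h(x,D)+(\mu+1)\sum_{b\in B}h(b,D)\Big)\Big].
\]
For $b\in B$, a frog from $c$ begins by following a fixed geodesic to $b$ with probability at least $(\eps/\Delta)^{2L}$, and it then continues with law $Q_b$. Hence $h(b,D)\le(\Delta/\eps)^{2L}h(c,D)$. Since $|B|\le M$, the claim follows.
\end{proof}

The second lemma shows that the enhancement is essential.

\begin{lemma}\label{lem:Ws}
Let $C_3=2^\ell(2/\beta)^M$. Then
\[
\sum_{c\in\cN:\,B_c\subset K}W(c)\le C_3\,\frac{\partial f}{\partial s}.
\]
\end{lemma}

\begin{proof}
Let $c$ be a centre with $B=B_c\subset K$. Condition on $\omega^B$, suppose that $B$ is essential, and choose a vertex $b\in C(\omega^B)\cap B$ by a fixed rule. Consider the following event. All the families at $B\setminus\{b,c\}$ are empty and, if $b\ne c$, the family $\omega_b$ consists of a fixed geodesic from $b$ to $c$ with no marked step. By Lemma \ref{lem:energy}, its conditional probability is at least $(\beta/2)^M$.

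Suppose that this event occurs. The geodesic stays in $B$, which is disjoint from $D(\omega^B)$, so it is not successful for $D(\omega^B)$. Lemma \ref{lem:lastexit}, applied to the configuration $\omega^c$ and the set $B$, gives $D(\omega^c)=D(\omega^B)$. This set contains neither $o$ nor any vertex of $B$. Also $c\in C(\omega^c)$. Therefore $\Ess(c)$ occurs, $\chi_c(D(\omega^c))\ge2^{-\ell}$, and $h(c,D(\omega^c))=h(c,D(\omega^B))$. So the term of \eqref{eq:ds} corresponding to $c$ is at least $W(c)/C_3$. The remaining terms of \eqref{eq:ds} are non-negative.
\end{proof}

\subsection{Differential inequality}

We can now state the main result of this section. The constants $C_1,C_2,C_3$ depend only on $\Delta$, $L$, $\eps$ and the law of $\eta$, and not on $R$, $g$ or the graph.

\begin{theorem}[Differential inequality]\label{thm:ineq}
Let $\Lambda=MC_1C_2C_3$. For all $(p,s)\in[\eps,1-\eps]\times[0,s_0]$,
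\[
\frac{\partial f}{\partial p}\le\Lambda\,\frac{\partial f}{\partial s}+\kappa(R,g),\qquad\text{where}\quad\kappa(R,g):=\frac{M^2C_1C_2}{\alpha^M}\sup_{t\ge R-4L}(t+1)(1-g)^t.
\]
\end{theorem}

\begin{proof}
The balls $B_c$ cover $V$ and have at most $M$ vertices each. By Proposition \ref{prop:dpJ} and Lemma \ref{lem:JW},
\[
\frac{\partial f}{\partial p}\le MC_1C_2\sum_{c\in\cN}W(c).
\]
By Lemma \ref{lem:Ws}, the centres with $B_c\subset K$ contribute at most $\Lambda\,\partial f/\partial s$.

Consider a centre with $B_c\not\subset K$. All the families in $B_c$ are empty with probability at least $\alpha^M$, independently of $\Ess(B_c)$. Hence
\[
W(c)\le\cP(\Ess(B_c))\le\alpha^{-M}\,\cP\big(C(\omega)\cap B_c\ne\emptyset,\ \omega\notin\cA\big).
\]
Every vertex of $B_c$ is at distance at least $R-4L$ from $o$, and each vertex of $V$ belongs to at most $M$ of the balls $B_c$. Using \eqref{eq:CT}, and integrating out the marks, we get
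\[
\sum_{c:\,B_c\not\subset K}W(c)\le M\alpha^{-M}\,\cE\big[(T+1)\,\one\{T\ge R-4L\}\,(1-g)^T\big].
\]
So these centres contribute at most $\kappa(R,g)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}\label{sec:proofs}

We begin with the comparison of the survival probabilities.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Set $\delta=\min\{\eps,s_0/\Lambda\}$ and let $p\in[2\eps,1-\eps]$. For $t\in[0,\delta]$, the point $(p-t,\Lambda t)$ lies in $[\eps,1-\eps]\times[0,s_0]$. By Theorem \ref{thm:ineq},
\[
\frac{d}{dt}f_{R,g}(p-t,\Lambda t)\ge-\kappa(R,g),
\]
and so
\[
f_{R,g}(p,0)\le f_{R,g}(p-\delta,\Lambda\delta)+\delta\,\kappa(R,g).
\]
For fixed $g$, the error $\kappa(R,g)$ tends to zero as $R\to\infty$. Letting first $R\to\infty$ and then $g\to0$, Lemma \ref{lem:limit} gives $\theta_H(p)\le\theta_H(p-\delta,\Lambda\delta)$. By Proposition \ref{prop:lift}, the right-hand side is at most $\theta_G(p-\delta)$.
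\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need to know that, for quasi-transitive graphs, non-injectivity is automatically uniform. A statement of this kind for covering maps is proved in \cite{MS}. We include a proof for fibrations.

\begin{lemma}\label{lem:uniformfibres}
Under the assumptions of Theorem \ref{thm:main}, the map $\pi$ is $L$-nontrivial for some $L\ge1$.
\end{lemma}

\begin{proof}
Since trajectories can be projected and lifted, $\pi$ maps $B_G(x,r)$ onto $B_H(\pi(x),r)$ for all $x$ and $r$. Loops and multiplicities are irrelevant in what follows, so we regard $G$ and $H$ as simple graphs.

Suppose that for every $r\ge1$ there is a vertex $x_r$ such that $\pi$ is injective on $B_G(x_r,r)$. Then $\pi$ restricts to an isomorphism from $B_G(x_r,r-1)$ to $B_H(\pi(x_r),r-1)$. Along a subsequence, all the $x_r$ belong to one orbit of $\mathrm{Aut}(G)$ and all the $\pi(x_r)$ belong to one orbit of $\mathrm{Aut}(H)$. By local finiteness and a diagonal argument, $G$ and $H$ are isomorphic.

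Let $v_1,\dots,v_k$ represent the orbits of $\mathrm{Aut}(G)$. Since $\pi$ is not injective, for large $r$ each ball $B_G(v_i,r)$ contains two distinct vertices with the same image. Then
\[
\min_{x}|B_G(x,r)|=\min_i|B_G(v_i,r)|>\min_i|B_H(\pi(v_i),r)|\ge\min_{y}|B_H(y,r)|,
\]
which is impossible for isomorphic graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p_c(H)=1$ there is nothing to prove, so assume that $p_c(H)<1$. The expected total length of a family is $\mu p/(1-p)$. Comparison with a branching process therefore gives $p_c(H)\ge1/(1+\mu)>0$. Choose $\eps\in(0,1/3)$ with $p_c(H)\in(2\eps,1-\eps)$.

Both graphs have bounded degree, and Lemma \ref{lem:uniformfibres} allows us to apply Theorem \ref{thm:uniform}. For every $p\in(p_c(H),1-\eps]$ we obtain $\theta_G(p-\delta)\ge\theta_H(p)>0$. Hence $p_c(G)\le p_c(H)-\delta$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:lattices}}

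We use the following result of \cite{AMP}: if $\mathbb P(\eta\ge1)>0$, then $p_c<1$ on $\Z^d$ for every $d\ge2$ and on every regular tree of degree at least three. In each case it then suffices to exhibit a non-injective fibration.

For (i), take the group homomorphism $\Z^n\to\Z^d$ which sends $e_j$ to $e_i$, where $i\equiv j$ modulo $d$. Each neighbour of $\pi(x)$ is the image of exactly $n/d$ neighbours of $x$.

For (ii), take the map $\mathbb B_{d+1}\to\mathbb B_d$ which forgets the last coordinate. It is two-to-one on the neighbours of each vertex. Since $p_c(\mathbb B_2)=p_c(\Z^2)<1$, the claim follows by induction on $d$.

For (iii), let $H$ be $\Z^d$ with loops of multiplicity $n(x,x)=2$ at every vertex. Forgetting the last coordinate is a fibration from $\Z^{d+1}$ to $H$. If its steps along loops are ignored, a frog on $H$ with parameter $p$ is a frog on $\Z^d$ with parameter $p'$, where $\frac{p'}{1-p'}=\frac d{d+1}\frac p{1-p}$. Thus $p_c(H)<1$, and
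\[
\frac{p_c(\Z^{d+1})}{1-p_c(\Z^{d+1})}<\frac{p_c(H)}{1-p_c(H)}=\frac{d+1}d\,\frac{p_c(\Z^d)}{1-p_c(\Z^d)}.
\]

For (iv), take the universal covering map from the $\Delta$-regular tree. It is injective only if the covered graph is a tree.\qed

We end with a remark on the role of the assumptions.

\begin{remark}
With $s=0$, the proof of Proposition \ref{prop:lift} uses neither tours nor spare vertices. It shows that $\theta_H(p)\le\theta_G(p)$ for every fibration between locally finite graphs and every law of $\eta$. The finite mean and the bound on the degrees are needed only for the strict inequality. Quasi-transitivity is used only to bound the degrees and in Lemma \ref{lem:uniformfibres}, so the conclusion of Theorem \ref{thm:main} holds for every $L$-nontrivial fibration between infinite connected graphs of bounded degree.
\end{remark}

\end{document}
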